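# Classifying spaces of 3-manifold groups for arbitrary families of amenable subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Bredon cohomological dimension of every finitely generated 3-manifold group with respect to every family of amenable subgroups. The manifold may be non-orientable and may have boundary. The geometric dimension is the same, except possibly when the group has a binary icosahedral subgroup outside the family. In that case it is determined up to one constant attached to $A_5$.

## 1. Introduction

A *family* $\mathcal F$ of subgroups of $G$ is a non-empty collection closed under conjugation and passage to subgroups. A *model for* $E_{\mathcal F}G$ is a $G$-CW complex whose $H$-fixed set is contractible for $H\in\mathcal F$ and empty otherwise. Let $\operatorname{gd}_{\mathcal F}G$ be the least dimension of a model, and $\operatorname{cd}_{\mathcal F}G$ the Bredon cohomological dimension. We use the same notation for subgroups of $G$, with the restricted family. Both dimensions are monotone under subgroups, they vanish exactly when $G\in\mathcal F$, and $\operatorname{cd}\le\operatorname{gd}\le\max(3,\operatorname{cd})$; see [LM] and [GMP, §2].

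**Previous results.** Let $\mathcal F_k$ consist of the subgroups that are virtually $\mathbb Z^r$ with $r\le k$. For closed orientable 3-manifolds, $\operatorname{gd}_{\mathcal F_k}$ was computed by Joecken, Lafont and Sánchez Saldaña for $k=1$ [JLS], and by León Álvarez and Sánchez Saldaña for $k\ge2$ [LS]. León Álvarez later showed that both dimensions of a virtually $\mathbb Z^n$ group equal $n+k$ when $k<n$ [Le], extending work of Lück–Weiermann, Onorio and Prytuła. These are the strongest results on the problem that I know of.

**New results.** We remove the hypotheses on the manifold and allow any family of amenable subgroups. Call $\mathcal F$ *prime-closed* if it contains every subgroup that has a member of $\mathcal F$ as a normal subgroup of prime index.

A finitely generated 3-manifold group splits over groups of order at most 2 into finite and one-ended *factors*. Definition 2.3 assigns to each factor $G$ a number $D(G)\in\{2,3,4,5\}$, read off from its JSJ decomposition and $\mathcal F$. This number is at most 3 unless $G$ is virtually $\mathbb Z^3$.

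**Theorem A.** *Let $\Gamma$ be a finitely generated fundamental group of a 3-manifold, and let $\mathcal F$ be any family of amenable subgroups of $\Gamma$.*

1. *If $\mathcal F$ is not prime-closed, then $\operatorname{cd}_{\mathcal F}\Gamma=\operatorname{gd}_{\mathcal F}\Gamma=\infty$.*
2. *Suppose $\mathcal F$ is prime-closed and $\Gamma\notin\mathcal F$. If $\mathcal F$ is the set of subgroups fixing a vertex in some $\Gamma$-tree, then $\operatorname{cd}_{\mathcal F}\Gamma=1$. Otherwise*
$$\operatorname{cd}_{\mathcal F}\Gamma=\max\{D(G): G\text{ a factor of }\Gamma\}.$$
3. *Suppose $\mathcal F$ is prime-closed. If $\mathcal F$ contains every binary icosahedral subgroup of $\Gamma$, then $\operatorname{gd}_{\mathcal F}\Gamma=\operatorname{cd}_{\mathcal F}\Gamma$. Otherwise $\operatorname{gd}_{\mathcal F}\Gamma=\max(\operatorname{cd}_{\mathcal F}\Gamma,\delta)$, where $\delta\in\{2,3\}$ is the geometric dimension of $A_5$ for its family of proper subgroups.*

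I do not determine $\delta$. It plays no role for torsion-free groups, or for families containing all finite subgroups.

The equality $\operatorname{cd}=\operatorname{gd}$ is not formal. There are groups with $\operatorname{cd}=2$ and $\operatorname{gd}=3$ for the families $\mathcal F_k$ [BLN, FL, SS]. The implication $\operatorname{cd}=1\Rightarrow\operatorname{gd}=1$ is stated as a conjecture for general families in [GMP], and Theorem A proves it in our setting.

The following special case contains the computations of [JLS] and [LS].

**Corollary B.** *Let $\Gamma$ be any finitely generated 3-manifold group, let $k\ge1$, and suppose $\Gamma\notin\mathcal F_k$. Then $\operatorname{cd}_{\mathcal F_k}\Gamma=\operatorname{gd}_{\mathcal F_k}\Gamma$, and the first applicable line gives the value:*

- *$k+3$, if $k\le2$ and $\Gamma$ contains $\mathbb Z^3$;*
- *$3$, if $\Gamma$ contains a lattice of $\mathrm{Nil}$ or $\mathrm{PSL}_2(\mathbb C)$, or if $k=1$ and $\Gamma$ contains $\mathbb Z^2$;*
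- *$2$ otherwise.*

Call a subgroup $B\cong\mathbb Z^2$ *crossed* if $B\notin\mathcal F$ but $B$ contains two non-commensurable infinite cyclic members of $\mathcal F$.

**Corollary C.** *Let $M$ be a closed aspherical 3-manifold with non-solvable fundamental group $\Gamma$, and let $\mathcal F$ be a prime-closed family of amenable subgroups. Both dimensions equal 2 if all JSJ pieces of the orientation cover are Seifert fibred, their fibre subgroups over hyperbolic bases lie in $\mathcal F$, and no subgroup is crossed. Otherwise both equal 3.*

With boundary, the answer depends on more than the geometric types of the pieces. For example, let $w$ be a non-trivial element of the free group $F_n$, $n\geq 2$, that is not a proper power. Give $F_n\times\mathbb Z$ the family generated by $\langle w\rangle\times0$. Theorem A gives dimension 2 if $w$ belongs to a basis of $F_n$, and 3 otherwise.

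## 2. The formula

Actions on trees have no inversions. A subgroup is *elliptic* if it fixes a vertex. We write $\underline EG$ for $E_{\mathcal F_0}G$.

### Facts about 3-manifold groups

We use the following standard consequences of the compact core theorem, the JSJ decomposition and geometrization. See [AFW], together with [Ep] for projective planes and [MS, §8], [BS] for equivariance.

**(M1)** Cutting a compact core along spheres, two-sided projective planes and discs gives a cocompact $\Gamma$-tree. Its edge stabilizers have order at most 2. Its vertex stabilizers, the *factors*, are finite or one-ended.

**(M2)** A one-ended factor $G$ contains $\pi_1N$ with index at most 2, where $N$ is compact, orientable and irreducible, with incompressible boundary. One obtains $N$ by passing to the orientation cover if necessary and capping boundary spheres. The group $G$ acts on $\widetilde N$ properly, cocompactly, and freely off a discrete set. By Smith theory each involution fixes exactly one point, so $\widetilde N$ is a model for $\underline EG$. If $G$ is not solvable, the JSJ tori can be chosen with $G$-invariant preimage.

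**(M3)** Amenable subgroups of $\Gamma$ are virtually polycyclic. They are solvable unless they have the form $\mathrm{SL}_2(5)\times\mathbb Z/m$, where $\mathrm{SL}_2(5)$ is the binary icosahedral group.

**(M4)** If a one-ended factor $G$ is solvable, then either $G$ is virtually $\mathbb Z^2$ or $\mathbb Z^3$, or $N$ is a closed Nil or Sol manifold. In the last two cases $G$ has a normal *fibre subgroup* $Z$. For Nil, $Z\cong\mathbb Z$ and $G/Z$ is virtually $\mathbb Z^2$. For Sol, $Z\cong\mathbb Z^2$ and $G/Z$ is two-ended.

Call a family *saturated* if it is closed under finite-index overgroups. If $\mathcal F$ is prime-closed and $H\in\mathcal F$ has finite index in a solvable group $K$, then $K\in\mathcal F$: use a composition series of $K/\operatorname{core}(H)$. Finite subgroups of one-ended factors have order at most 2. By (M3), a prime-closed family of amenable subgroups is therefore saturated on each one-ended factor. It is saturated on $\Gamma$ if it contains all finite subgroups.

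### The torus tree

Let $G$ be a non-solvable one-ended factor. Its amenable subgroups are virtually $\mathbb Z^r$ with $r\le2$. Every $\mathbb Z^2$ subgroup has finite index in its commensurator, and we call these commensurators *flats*.

Cut $\widetilde N$ along the preimage of the JSJ tori. The *pieces* are the resulting manifolds $W_v$, other than those covering a twisted $I$-bundle over the Klein bottle. Join a piece $v$ to a flat $A$ if $A\cap G_v$ has finite index in $A$.

This gives a bipartite $G$-tree $T$. It arises from the JSJ tree by subdividing, collapsing the two half-edges at each Klein bottle vertex, and adding a leaf for each remaining flat. We need the following standard properties.

**(T1)** There are finitely many orbits of pieces, and $W_v$ is a cocompact model for $\underline EG_v$. A flat $A$ has stabilizer $A$ and valence 1 or 2. Each piece is hyperbolic or Seifert.

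**(T2)** The neighbours of a hyperbolic piece correspond to its boundary planes that cover tori. Distinct neighbours have finite intersection. The piece has *finite volume* if it has no other boundary components.

**(T3)** For a Seifert piece, $G_v$ has an infinite cyclic normal *fibre subgroup* $Z_v$. The quotient $Q_v=G_v/Z_v$ is virtually a non-abelian free group, unless $N$ is closed Seifert, when it is virtually a closed hyperbolic surface group. The map $A\mapsto\bar A=(A\cap G_v)/Z_v$ is a bijection from the neighbours of $v$ to the maximal two-ended subgroups of $Q_v$. So distinct neighbours intersect in a group commensurable with $Z_v$.

**(T4)** Distinct Seifert pieces adjacent to one flat have non-commensurable fibre subgroups.

**Lemma 2.1.** *A two-ended subgroup $C\le G$ satisfies one of the following.*

1. *$C$ is commensurable with some $Z_v$ and fixes $v$. The flats virtually containing $C$ are the neighbours of $v$.*
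2. *Exactly one flat virtually contains $C$, and the commensurator of $C$ has finite index in it.*
3. *No flat virtually contains $C$, and the commensurator of $C$ is two-ended.*

In the third case we call $C$ *loxodromic*.

*Proof.* The union $T_C$ of the fixed sets of finite-index subgroups of $C$ is empty or a subtree. It is invariant under the commensurator.

If $T_C$ contains two flats, it contains two with a common neighbour, and (T2)–(T4) give case 1. If it contains exactly one flat, we have case 2.

If $T_C$ is a single piece, that piece is hyperbolic by (T3). The commensurator is then virtually an elementary Kleinian group without $\mathbb Z^2$, so it is two-ended. If $T_C$ is empty, the commensurator preserves the axis of $C$, whose pointwise stabilizer is finite by (T2)–(T4). ∎

### Traps and the number $D(G)$

Fix a saturated family $\mathcal F$ of amenable subgroups of $G$. A flat is *marked* if it contains an infinite member of $\mathcal F$. A piece is *dead* if it is Seifert with $Z_v\in\mathcal F$, and *live* otherwise.

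Let $\mathcal L$ be a conjugation-invariant set of subgroups of a group $Q$. Call $C\in\mathcal L$ *detachable* if $C$ is a full vertex stabilizer in some $Q$-tree that has finite edge stabilizers and in which all members of $\mathcal L$ are elliptic.

**Definition 2.2.** A *trap* is a non-empty $G$-invariant set $\mathcal C$ of edges of $T$ with the following properties. For each piece $v$ meeting $\mathcal C$, put $L_v=\{A:(v,A)\in\mathcal C\}$. Then:

- $v$ is live, and each $A\in L_v$ is marked or lies on two edges of $\mathcal C$;
- if $v$ is hyperbolic, it has finite volume and $L_v$ contains all its neighbours;
- if $v$ is Seifert, no member of $\{\bar A:A\in L_v\}$ is detachable in $Q_v$.

We also need notation for a virtually $\mathbb Z^n$ group, $n\le3$, with a saturated family $\mathcal F$. Let the group act properly, cocompactly and isometrically on $\mathbb R^n$. Write $V_H$ for the span of the translations in a subgroup $H$. Let $\mathcal M$ be the set of maximal elements of $\{V_H:H\in\mathcal F\}$, let $U=\bigcap\mathcal M$, and put
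$$\varepsilon=\begin{cases}0&\text{if }|\mathcal M|=1,\\ 2&\text{if }\mathcal M\text{ contains three planes with zero intersection},\\ 1&\text{otherwise.}\end{cases}$$

**Definition 2.3.** Let $G$ be a factor. If $G$ is finite or $G\in\mathcal F$, put $D(G)=2$. If $G$ is virtually $\mathbb Z^3$, put $D(G)=\max(2,\,3-\dim U+\varepsilon)$. In all other cases put $D(G)=3$ if one of the following holds, and $D(G)=2$ if none does.

- **(a)** $G$ contains a crossed subgroup.
- **(b)** $N$ is closed hyperbolic, or $N$ is closed Seifert or Sol and the fibre subgroup is not in $\mathcal F$.
- **(c)** $N$ is a Nil manifold and $\mathcal F$ contains two non-commensurable $\mathbb Z^2$ subgroups of $G$.
- **(d)** $G$ is non-solvable and has a trap.

Sections 4–6 prove the following.

**Theorem 2.4.** *For a one-ended factor $G$ and a saturated family $\mathcal F$ of amenable subgroups,*
$$\max(2,\operatorname{cd}_{\mathcal F}G)=\max(2,\operatorname{gd}_{\mathcal F}G)=D(G).$$

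## 3. Tools

In this section $G$ is any group. We use equivariant cellular approximation without comment. The first two lemmas are variants of [LW, Proposition 5.1 and Theorem 2.3].

For a finite-dimensional $G$-CW complex $Y$, let $\dim_{\mathcal F}Y$ be the least dimension of a $G$-CW complex $G$-homotopy equivalent to $Y\times E_{\mathcal F}G$. The *weight* of a cell $\sigma$ is $\dim\sigma+\operatorname{gd}_{\mathcal F}G_\sigma$. Call $Y$ *$\mathcal F$-contractible* if $Y^H$ is contractible for every $H\in\mathcal F$.

**Lemma 3.1.** *A $G$-map inducing homotopy equivalences on $H$-fixed sets for all $H\in\mathcal F$ preserves $\dim_{\mathcal F}$. In particular, $\dim_{\mathcal F}Y=\operatorname{gd}_{\mathcal F}G$ if $Y$ is $\mathcal F$-contractible. If all cells outside a $G$-subcomplex $Y'$ have weight at most $n$, then $\dim_{\mathcal F}Y\le\max(n,\dim_{\mathcal F}Y')$.*

*Proof.* The first assertion is the equivariant Whitehead theorem. For the last, put $E=E_{\mathcal F}G$. The space $Y\times E$ is built from $Y'\times E$ by attaching the spaces $G\times_{G_\sigma}(E\times D^{\dim\sigma})$. Replace $Y'\times E$ by a complex of least dimension. Then, inducting over skeleta, replace each such copy of $E$ by a model of least dimension for $G_\sigma$. ∎

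**Lemma 3.2.** *Let $\mathcal E\subseteq\mathcal F$ be families such that $\mathcal F\setminus\mathcal E$ is a union of commensurability classes of two-ended subgroups. Suppose their commensurators are virtually $\mathbb Z^r$ with $r\le n$ and have all their finite subgroups in $\mathcal E$. Then any model for $E_{\mathcal E}G$ extends to a model for $E_{\mathcal F}G$ by attaching cells of dimension at most $n+1$.*

*Proof.* The commensurator of such a group $C$ acts properly and isometrically on $\mathbb R^r$, preserving the direction $V_C$. For each class, equivariantly attach the mapping cylinder of $\mathbb R^r\to\mathbb R^r/V_C$ along a classifying map $\mathbb R^r\to E_{\mathcal E}G$.

A finite group preserving a cylinder has contractible fixed sets at both ends, so the homotopy type of its fixed set is unchanged. An infinite group gains fixed points exactly when it is commensurable with some $C$. Its fixed set is then a non-empty affine subspace of the corresponding $\mathbb R^r/V_C$. ∎

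**Lemma 3.3.** *Let $Z\lhd G$, and let $\mathcal F$ consist of the subgroups whose image lies in a family $\bar{\mathcal F}$ of $G/Z$. Then $(G,\mathcal F)$ and $(G/Z,\bar{\mathcal F})$ have the same $\operatorname{gd}$ and the same $\operatorname{cd}$.*

*Proof.* A model for the quotient is a model for $G$, and the $Z$-fixed set of a model for $G$ is a model for the quotient. The same two operations carry free Bredon resolutions to free Bredon resolutions, and projectives to projectives. ∎

**Cohomology.** Let $\mathcal H$ be a family and $M$ a $G$-module. Consider the coefficient system that sends $G/H$ to $M^H$ for $H\in\mathcal H$ and to $0$ otherwise. Its Bredon cochain complex on $X$ is
$$\operatorname{Hom}_G(C_*(X,X'),M),\qquad X'=\{x:G_x\notin\mathcal H\}.\tag{1}$$
If $X$ is a model for $E_{\mathcal F}G$, this complex has no cohomology above degree $\operatorname{cd}_{\mathcal F}G$.

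Write $h^*(X)$ for the case $\mathcal H=\mathcal F_0$, $M=\mathbb F_2G$. Its cochains are the mod 2 cochains that vanish on cells with infinite stabilizer and have finite support in each orbit. For a proper cocompact complex, $h^*(X)=H_c^*(X;\mathbb F_2)$.

**Almost Stability Theorem** [DD, III.8.5]. *Let $\Omega$ be a $G$-set with finite stabilizers. Call two functions from $\Omega$ to a fixed non-empty set almost equal if they differ at finitely many points. Every $G$-invariant almost-equality class is the vertex set of a $G$-tree with finite edge stabilizers.*

**Rank.** Let $Q$ be finitely generated and virtually free, and fix a free subgroup $F$ of finite index. Define the *rank* of $K\le Q$ to be the rank of $K\cap F$.

**(R)** If a finitely generated $K\le Q$ acts on a tree with finite edge stabilizers and no global fixed vertex, then every vertex stabilizer has smaller rank than $K$.

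Indeed, $K\cap F$ acts with trivial edge stabilizers and no global fixed vertex, so its vertex stabilizers are proper free factors.

## 4. Solvable factors and closed geometric factors

**Proposition 4.1.** *If $G$ is virtually $\mathbb Z^n$ with $n\le3$ and $\mathcal F$ is saturated, then*
$$\operatorname{cd}_{\mathcal F}G=\operatorname{gd}_{\mathcal F}G=n-\dim U+\varepsilon.$$

*Proof.* Let $\mathcal P$ be the poset of intersections of non-empty subsets of $\mathcal M$. If $\varepsilon=2$, let $\Delta$ be its order complex. Otherwise let $\Delta$ be its Hasse diagram. In that case all planes in $\mathcal M$ share a line, so every element of $\mathcal P$ other than $U$ covers exactly one element, and $\Delta$ is a tree. In both cases $\Delta$ is contractible of dimension $\varepsilon$.

Form $X$ from $\Delta\times\mathbb R^n$ by collapsing the fibre to $\mathbb R^n/W$ over each open simplex with least vertex $W$. This space is built from iterated mapping cylinders. It is $G$-homotopy equivalent to a complex of dimension at most $n-\dim U+\varepsilon$.

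The set $X^H$ is built in the same way, with affine fibres, over the full subcomplex spanned by the $H$-invariant $W\supseteq V_H$. If $H\notin\mathcal F$, this subcomplex is empty by saturation. If $H\in\mathcal F$, there is a least $W_H\in\mathcal P$ containing $V_H$, and it is $H$-invariant. The subcomplex is then either a cone with apex $W_H$ or the non-empty fixed set in the subtree $\{W\supseteq W_H\}$. So $X$ is a model.

For the lower bound, restrict to a translation lattice $\Lambda\le G$. Let $\Delta'$ be the full subcomplex on $\mathcal P\setminus\{U\}$. Apply (1) with $M=\mathbb F_2$ and $\mathcal H$ the subgroups of $\Lambda\cap U$. The resulting cohomology is
$$H^*\big((S^1)^{n-\dim U}\big)\otimes H^*(\Delta,\Delta').$$
For $\varepsilon=0,1,2$ respectively, $\Delta'$ is empty, is disconnected, or is a graph containing a hexagon. Hence $H^\varepsilon(\Delta,\Delta')\neq0$. ∎

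In particular, a virtually $\mathbb Z^2$ group has dimension 3 if it contains a crossed subgroup, and at most 2 otherwise. So **(a) implies $\operatorname{cd}_{\mathcal F}G\ge3$**. Also, all the values $0,\dots,5$ occur for $\mathbb Z^3$.

**Lemma 4.2.** *In case (b), both dimensions equal 3.*

*Proof.* Every $\mathbb Z^2$ subgroup virtually contains the fibre subgroup, and in the hyperbolic case there are none. So the infinite members of $\mathcal F$ are two-ended. Their commensurators are virtually $\mathbb Z$ or $\mathbb Z^2$. For non-solvable $G$ this is Lemma 2.1. For Nil it holds because a non-central cyclic subgroup of a Heisenberg lattice has commensurator $\mathbb Z^2$. For Sol it holds because no non-zero power of the monodromy has a rational eigenline.

Lemma 3.2 gives a 3-dimensional model $E\supseteq\widetilde N$. Since $E$ has no 4-cells, $h^3(E)$ surjects onto $h^3(\widetilde N)=\mathbb F_2$. ∎

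*Proof of Theorem 2.4 for solvable $G$.* By the above, we may assume that $N$ is Nil or Sol, that $G\notin\mathcal F$, and that $Z\in\mathcal F$. Let $\mathcal E=\{H:HZ\in\mathcal F\}$. This family is pulled back from a saturated family of $G/Z$.

For Sol, $\mathcal E$ consists of the subgroups with finite image in $G/Z$, and a line is a model for it. The remaining members of $\mathcal F$ are two-ended with two-ended commensurators. Lemma 3.2 gives $\operatorname{gd}_{\mathcal F}G\le2$, and none of (a)–(d) holds.

For Nil, Lemma 3.3 and Proposition 4.1 give $\operatorname{cd}_{\mathcal E}G=\operatorname{gd}_{\mathcal E}G\le3$, with value 3 exactly in case (c). Each $C\in\mathcal F\setminus\mathcal E$ is two-ended with virtually $\mathbb Z^2$ commensurator, so $\operatorname{gd}_{\mathcal F}G\le3$ by Lemma 3.2. If such a $C$ exists, then $CZ$ contains a crossed subgroup, so (a) holds and both dimensions are 3. Otherwise $\mathcal F=\mathcal E$. ∎

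## 5. Upper bounds for non-solvable factors

In Sections 5 and 6, $G$ is a non-solvable one-ended factor, and $\mathcal E$ is the family of non-loxodromic members of $\mathcal F$. By Lemma 3.2, a model for $\mathcal F$ is obtained from one for $\mathcal E$ by attaching cells of dimension at most 2. The same holds for every subgroup of $G$. By Lemma 2.1, $T$ is $\mathcal E$-contractible. Weights are taken with respect to $\mathcal E$.

**(L)** If $v$ is live, every infinite $H\in\mathcal E$ contained in $G_v$ fixes exactly one neighbour of $v$.

Indeed, a finite-index subgroup of $H$ fixes $v$ and some flat, hence some neighbour of $v$. No finite-index subgroup fixes two neighbours, by (T2), (T3) and the assumption that $v$ is live. The neighbour is therefore unique, and $H$ fixes it.

### Fillings

Let $x$ be a vertex of a bipartite $G$-graph, with set of neighbours $L$. A *filling* of $x$ is an $\mathcal E$-contractible $G_x$-complex $X$ containing $L$ as an invariant set of vertices.

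The star of $x$ is the cone on $L$, which is $G_x$-contractible. So the identity of $L$ extends to a $G_x$-map from $X$ to the star. By Lemma 3.1, replacing the stars of the translates of $x$ by copies of $X$ does not change $\dim_{\mathcal E}$. We use two fillings.

**Seifert filling.** The group $Q_v$ acts properly on a tree or, by Nielsen realization [Ke], on $\mathbb H^2$. Cone off a line for each maximal two-ended subgroup, as in Lemma 3.2. The result is a model for the virtually cyclic subgroups of $Q_v$, and its cone points are the neighbours of $v$. It is a filling, since amenable subgroups of $G_v$ have virtually cyclic image. The other cells have dimension at most 2 and stabilizers commensurable with $Z_v$. Their weights are at most 3, and at most 2 if $v$ is dead.

**Hyperbolic filling.** Let $L$ be an invariant set of neighbours of $v$ containing all the marked ones. Collapse each boundary plane of $W_v$ corresponding to $L$ to a point. By (L) this is a filling, and its other cells have weight at most 3.

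Suppose some boundary component does not correspond to a member of $L$. In an equivariant triangulation, collapse the finitely many free orbits of tetrahedra one at a time, starting from that component. This retracts $W_v$ equivariantly onto a 2-complex containing the planes of $L$. So in this case there is a filling whose cells outside $L$ have weight at most 2.

**Proposition 5.1.** *We always have $\operatorname{gd}_{\mathcal F}G\le3$. If none of (a), (b), (d) holds, then $\operatorname{gd}_{\mathcal F}G\le2$.*

*Proof.* Flats have weight at most 3 by Proposition 4.1. Filling all the pieces of $T$ proves the first claim.

Now assume that (a), (b) and (d) fail. Then virtually abelian subgroups have dimension at most 2, and $Q_v$ is virtually free for every live Seifert piece. We simplify $T$ by moves $Y\rightsquigarrow Y'$ satisfying
$$\dim_{\mathcal E}Y\le\max(2,\dim_{\mathcal E}Y').\tag{2}$$
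All moves are equivariant, and deleting a vertex also deletes its edges.

First delete the dead pieces. The Seifert filling gives (2).

From now on $Y$ is a bipartite graph whose vertices are flats and finitely many orbits of *blocks*. Initially the blocks are the live pieces. We maintain the following conditions.

- There is a $G$-map $Y\to T$ that is the identity on flats, is injective on edges, and sends blocks to live pieces.
- A block over a hyperbolic piece $v$ is $v$ itself, and keeps all its marked neighbours.
- A block $x$ over a Seifert piece $v$ has finitely generated stabilizer with $Z_v\le G_x\le G_v$. Write $Q_x=G_x/Z_v$.
- Every infinite member of $\mathcal E$ fixing a block fixes one of its neighbours.

The last condition holds initially by (L). The moves are as follows.

*Move 1. Delete all unmarked flats of valence at most 1.* Removing a leaf is an equivariant deformation retraction, and an isolated flat has weight at most 2.

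*Move 2. Delete a hyperbolic block whose neighbours do not account for all its boundary components.* The hyperbolic filling gives (2).

*Move 3. Delete a Seifert block $x$ with $Q_x$ virtually cyclic.* Such a block has weight at most 2 and, by (T3), valence at most 1. So (2) holds as in Move 1.

*Move 4. Split a Seifert block.* Suppose $Q_x$ acts on a tree $S$ with finite edge stabilizers and no global fixed vertex, and that $\bar A$ is elliptic for each neighbour $A$ of $x$. Take $S$ minimal, hence cocompact. Join each neighbour $A$ to the unique vertex of $S$ fixed by $\bar A$. By the last condition above, the resulting tree is a filling of $x$.

Insert this filling and delete the edges of $S$, which have weight at most 2. The vertices of $S$ become blocks. An infinite $H\in\mathcal E$ in $G_x$ has infinite image in $Q_x$, because $v$ is live. It therefore fixes only one vertex of $S$, the one joined to the flat it fixes. So the conditions persist.

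By (R), Move 4 replaces one orbit of blocks by finitely many orbits of smaller rank. Thus Moves 2–4 can occur only finitely often, and we reach a graph $Y$ that no move changes.

Suppose a block remains. It has a neighbour: otherwise Move 2, 3 or 4 would apply, since (b) fails. We claim that the edges of $Y$ form a trap. The first two conditions of Definition 2.2 hold because Moves 1 and 2 are exhausted.

For the third, suppose $\bar A$ is detachable at a Seifert piece $v$, by means of a tree $S$. Let $x$ be the block on the edge over $(v,A)$. If $Q_x$ fixes a vertex of $S$, this is the unique vertex fixed by $\bar A$. Then $Q_x=\bar A$ and Move 3 applies. Otherwise Move 4 applies. Both are impossible, so we have a trap, contrary to assumption.

Hence $Y$ is a discrete set of flats, each of weight at most 2. By (2), $\operatorname{gd}_{\mathcal E}G=\dim_{\mathcal E}T\le2$. ∎

## 6. A trap forces dimension three

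The next proof includes a derivation of the relative Stallings theorem (compare [Sw]) from the Almost Stability Theorem. A subset of the space of ends $\partial Q$ *separates* a two-ended subgroup if it contains exactly one of that subgroup's two ends.

**Lemma 6.1.** *Let $Q$ be finitely generated and virtually free, and let $\mathcal L$ be a conjugation-invariant set of maximal two-ended subgroups. If a clopen set $O\subseteq\partial Q$ separates exactly one $C\in\mathcal L$, then $C$ is detachable.*

*Proof.* Consider the $Q$-trees with finite edge stabilizers in which all members of $\mathcal L$ are elliptic. A point is one such tree. Choose one minimizing the rank of the stabilizer $K$ of the vertex fixed by $C$. If $K$ is two-ended, then $K=C$ and we are done. Suppose it is not.

Since $K$ is finitely generated, $\partial K$ embeds in $\partial Q$. Take $g\in C$ of infinite order and set
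$$O'=(O\,\triangle\,gO)\cap\partial K.$$
Both $O$ and $gO$ separate $C$ and no other member of $\mathcal L$. So $O'$ separates no member of $\mathcal L$ contained in $K$. It also misses both ends of $C$.

The set $O'$ is non-empty. Otherwise $O\cap\partial K$ would be $g$-invariant. But the $g$-orbit of a third point of $\partial K$ accumulates at both ends of $C$, and only one of these lies in $O$.

Choose $\Sigma\subseteq K$ so that $\Sigma\cup O'$ is clopen in $K\cup\partial K$. All right translates of $\Sigma$ are almost equal to $\Sigma$. By the Almost Stability Theorem, the subsets almost equal to $\Sigma$ are the vertices of a $K$-tree $S$ with finite edge stabilizers. There is no global fixed vertex, because $\Sigma$ and its complement are infinite.

Let $C'\in\mathcal L$ lie in $K$. Since $C'$ is finitely generated, only finitely many cosets $kC'$ meet both $\Sigma$ and its complement. Each of these meets $\Sigma$ in a finite or cofinite subset, because $O'$ does not separate $kC'k^{-1}$. So $\Sigma$ is almost equal to a union of cosets $kC'$, and $C'$ is elliptic in $S$.

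Blow up the vertices in the orbit of the $K$-vertex to copies of $S$. This is possible because the incident edge groups are finite. All members of $\mathcal L$ remain elliptic, and (R) contradicts minimality. ∎

**Proposition 6.2.** *If $G$ has a trap $\mathcal C$, then $\operatorname{cd}_{\mathcal F}G\ge3$.*

*Proof.* By Section 4 we may assume that (a) and (b) fail. Fix an edge $(v_0,A_0)\in\mathcal C$. In the subgraph of $T$ spanned by live pieces and unmarked flats, let $T'$ be the component containing $v_0$. Let $G'$ be its stabilizer. Then $T'$ has finitely many $G'$-orbits of pieces.

Let $T''$ be the tree spanned by the pieces of $T'$ and those of their neighbours that are marked or have valence 2 in $T$. In $T''$, marked flats are leaves and unmarked flats have valence 2.

*Step 1: a model for $G'$.* For each flat $A$ of $T''$, take a Euclidean plane $P_A$ with a proper cocompact $A$-action. For each edge $(v,A)$, join $P_A$ to $W_v$ by the mapping cylinder of an $(A\cap G_v)$-map. Doing this equivariantly gives a tree of spaces $Y$, which is a model for $\underline EG'$. Let $B$ be the union of the $P_A$ with $A$ marked.

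As no subgroup is crossed, each marked $A$ has a unique maximal subspace $U_A\ne0$ spanned by a member of $\mathcal F$. Let $E$ be the pushout of $Y$ along the maps $P_A\to P_A/U_A$, for $A$ marked.

We check that $E$ is a model for $E_{\mathcal E}G'$. Its stabilizers lie in $\mathcal E$, and fixed sets of finite groups remain contractible. An infinite $H\in\mathcal E$ in $G'$ is elliptic in $T'$ and fixes no unmarked flat, so it fixes a unique piece of $T'$. By (L) it fixes a unique flat $A$ of $T''$. Then $E^H=(P_A/U_A)^H$ is a non-empty affine space.

*Step 2: a Mayer–Vietoris sequence.* Suppose $\operatorname{cd}_{\mathcal F}G\le2$. Attaching cells of dimension at most 2 does not change $h^3$. So, working over $G'$, we have $h^3(Y,B)=h^3(E)=0$. With $W=\bigsqcup W_v$, the connecting map
$$\bigoplus_vH^2_c(W_v;\mathbb F_2)=h^2(W)\longrightarrow h^3(Y,B\sqcup W)$$
is therefore onto.

The complement of $B\sqcup W$ consists of one copy of $P_A\times(0,1)$ for each flat of $T''$. So the target is the space of $\mathbb F_2$-valued functions on these flats with finite support in each orbit. The map is
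$$(\alpha_v)\longmapsto\Big(A\mapsto\sum_{(v,A)\in T''}\alpha_v(A)\Big),$$
where $\alpha_v(A)\in H_c^2(P_A;\mathbb F_2)=\mathbb F_2$ is the pullback of $\alpha_v$. Choose $(\alpha_v)$ mapping to the indicator function of $A_0$.

*Step 3: finding a leaf.* Consider the forest of edges $(v,A)\in\mathcal C\cap T''$ with $\alpha_v(A)=1$. If one edge of $T''$ at a flat lies in $\mathcal C$, then all do. So $A_0$ has odd valence in this forest, and every other flat has even valence.

Walk in the forest from $A_0$ without backtracking. The walk cannot stop at a flat, and only finitely many $\alpha_v$ are non-zero. It therefore ends at a piece $v$ such that
$$\alpha_v(A)=1\quad\text{for exactly one }A\in L_v.\tag{3}$$

*Step 4: contradiction.* If $v$ is hyperbolic, the planes of $L_v$ make up all of $\partial W_v$. Their sum bounds the locally finite mod 2 fundamental chain of $W_v$. Hence $\sum_{A\in L_v}\alpha_v(A)=0$, contradicting (3).

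If $v$ is Seifert, then $G_v$ is virtually $F\times\mathbb Z$ with $F$ free. So $W_v$ is properly homotopy equivalent to $R\times\mathbb R$, where $R$ is a Cayley tree of $F$. The plane $P_A$ corresponds to $\ell\times\mathbb R$, where $\ell$ joins the ends of $\bar A$. Now
$$H_c^2(R\times\mathbb R;\mathbb F_2)=H_c^1(R;\mathbb F_2)$$
is the space of locally constant functions $\partial Q_v\to\mathbb F_2$ modulo constants. Thus $\alpha_v$ is given by a clopen set, and $\alpha_v(A)=1$ exactly when this set separates $\bar A$. By (3) and Lemma 6.1, some $\bar A$ with $A\in L_v$ is detachable. This contradicts the definition of a trap. ∎

Section 4 and Propositions 5.1 and 6.2 prove Theorem 2.4.

## 7. Dimension one

Call two infinite members of a family *linked* if they are joined by a chain of members in which consecutive terms have infinite intersection. The next lemma follows the treatment of projective augmentation modules in [DD, Chapter IV].

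**Lemma 7.1.** *Let $G$ be any group, and suppose that $\mathcal F$ contains all finite subgroups and $\operatorname{cd}_{\mathcal F}G\le1$. Then there is a $G$-tree with finite edge stabilizers whose vertices with infinite stabilizer form the $G$-set $V$ of linking classes.*

*Proof.* If $V$ is empty, this is Dunwoody's theorem [Du]. Otherwise let $E$ be a model, and let $E'$ be the set of points with infinite stabilizer. It is covered by the connected sets $E^H$ with $H\in\mathcal F$ infinite, and so $\pi_0E'=V$.

The complex $C_*=C_*(E,E';\mathbb Q)$ consists of projective $\mathbb QG$-modules, and $C_1\to C_0$ is onto. By (1), the cocycle $\partial:C_2\to\partial C_2$ is a coboundary. So $\partial C_2$ is a direct summand of $C_1$, and
$$I=H_1(C_*)=\ker(\mathbb QV\to\mathbb Q)$$
is projective. Write $I\oplus I'=\mathbb Q\Omega$ with $\Omega$ a free $G$-set.

The set $\{x\in\mathbb QV:\sum x=1\}\times I'$ is an affine $G$-space over $\mathbb Q\Omega$. Since $H^1(G;\mathbb Q^\Omega)=0$, it is isomorphic to an invariant almost-equality class in $\mathbb Q^\Omega$. It is therefore the vertex set of a $G$-tree with finite edge stabilizers, and it contains $V=V\times0$.

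If a vertex $(x,y)$ has infinite stabilizer, a finite-index subgroup of that stabilizer fixes a point of $V$ in the support of $x$. An infinite group fixes at most one vertex, so $(x,y)\in V$. ∎

Every member of $\mathcal F$ is elliptic in this tree. So by Lemma 3.1, $\operatorname{gd}_{\mathcal F}G\le1$ provided the same holds for the stabilizer of each linking class.

**Proposition 7.2.** *Let $\Gamma$ be a finitely generated 3-manifold group and $\mathcal F$ a saturated family of amenable subgroups. If $\operatorname{cd}_{\mathcal F}\Gamma\le1$, then $\operatorname{gd}_{\mathcal F}\Gamma\le1$.*

*Proof.* It suffices to treat the stabilizer $G$ of a linking class. It is a vertex group of a splitting over finite groups, so it is a finitely generated 3-manifold group. The infinite members of $\mathcal F$ in $G$ are exactly the members of that class, so they are all linked. We may assume $G\notin\mathcal F$.

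In the tree (M1) for $G$, linked groups have the same fixed vertex or the same axis, and $G$ preserves it. An invariant axis would make $G$ two-ended and hence a member of $\mathcal F$. So $G$ is one-ended. Since $\operatorname{cd}_{\mathcal F}G\le1$, neither (a) nor (b) holds.

If $G$ is virtually abelian or of type Nil, Section 4 gives $\operatorname{cd}=\operatorname{gd}$. If $G$ is of type Sol, every infinite member is linked to $Z$ and so has finite image in $G/Z$. A line is then a model.

Now let $G$ be non-solvable. No member is loxodromic, since otherwise $G$ would be its commensurator. Let $T_1\subseteq T$ be spanned by the marked flats and dead pieces. By Lemma 2.1, the flats virtually containing a given infinite member lie in one component of $T_1$. Linked members give the same component, and every component arises in this way. So $T_1$ is a tree.

Remove the flats that are leaves of $T_1$. What remains is an invariant subtree of $T$, hence is $\mathcal F$-contractible. Each remaining flat contains two non-commensurable fibre subgroups in $\mathcal F$. As (a) fails, that flat lies in $\mathcal F$. By Lemma 3.1, it remains to show $\operatorname{gd}_{\mathcal F}G_v\le1$ for dead $v$.

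Since (a) fails, $HZ_v\in\mathcal F$ for every member $H\le G_v$. So the family on $G_v$ is pulled back from a saturated family of virtually cyclic subgroups of $Q_v$. Stabilizers of linking classes in $Q_v$ are two-ended and belong to that family. Lemmas 3.3 and 7.1 finish the proof. ∎

## 8. Proofs of the main results

*Proof of Theorem A.* If either dimension is finite, there is a finite-dimensional model $E$. Let $H\in\mathcal F$ be normal of prime index in $K$. By Smith theory, $K/H$ fixes a point of the contractible complex $E^H$, so $K\in\mathcal F$. This proves part 1.

Assume $\mathcal F$ is prime-closed. The edge groups of the tree (M1) lie in $\mathcal F$. The non-elliptic members of $\mathcal F$ are two-ended, with two-ended solvable commensurators, and they form a union of commensurability classes. Apply Lemma 3.1 to the elliptic members and then Lemma 3.2. This gives
$$\max_G\operatorname{gd}_{\mathcal F}G\le\operatorname{gd}_{\mathcal F}\Gamma\le\max\big(2,\max_G\operatorname{gd}_{\mathcal F}G\big),\tag{4}$$
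where $G$ runs over the factors. The same inequalities hold for $\operatorname{cd}$, using the Mayer–Vietoris sequence of the tree in place of Lemma 3.1.

Let $G\notin\mathcal F$ be a finite factor. Then $G=\mathrm{SL}_2(5)\times\mathbb Z/m$, and $\mathrm{SL}_2(5)\notin\mathcal F$ by prime-closure. A subgroup of $G$ surjecting onto $A_5$ contains $\mathrm{SL}_2(5)$, and all other subgroups are solvable. So the family on $G$ is pulled back from the proper subgroups of $A_5$, and $\operatorname{gd}_{\mathcal F}G=\delta$ by Lemma 3.3.

The group $A_5$ acts without a global fixed point on a 2-complex in which every proper subgroup has acyclic fixed set; this is the Floyd–Richardson example, see [OS]. A finite group has cohomological dimension at least 2 for any family of proper subgroups [GMP, Theorem 1.3]. Hence $\operatorname{cd}_{\mathcal F}G=2$ and $\delta\in\{2,3\}$.

Theorem 2.4 and (4) now give
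$$\max(2,\operatorname{cd}_{\mathcal F}\Gamma)=\max_GD(G).$$
If some finite factor is outside $\mathcal F$, they also give $\operatorname{cd}_{\mathcal F}\Gamma\ge2$ and $\operatorname{gd}_{\mathcal F}\Gamma=\max(\operatorname{cd}_{\mathcal F}\Gamma,\delta)$.

Otherwise $\mathcal F$ is saturated and $\max(2,\operatorname{gd}_{\mathcal F}\Gamma)=\max_GD(G)$. Proposition 7.2 then gives $\operatorname{cd}_{\mathcal F}\Gamma=\operatorname{gd}_{\mathcal F}\Gamma$. Finally, a model of dimension at most 1 is exactly a tree whose elliptic subgroups form $\mathcal F$. This proves parts 2 and 3. ∎

*Proof of Corollary B.* A finitely generated group acting on a tree with every element elliptic has a global fixed vertex. So the value 1 does not occur.

For $\mathcal F_k$, all Seifert pieces are dead and all flats are marked. Hence a trap exists exactly when there is a cusped hyperbolic piece of finite volume. Every $\mathbb Z^2$ is crossed when $k=1$, and none is when $k\ge2$. For $k\ge2$, Nil factors satisfy (c), while Sol factors satisfy none of (a)–(d). A virtually $\mathbb Z^3$ factor has $D=k+3$ for $k\le2$ and lies in $\mathcal F_k$ for $k\ge3$.

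Theorem A gives the upper bounds. Applying it to the listed subgroups and using monotonicity gives the lower bounds. ∎

*Proof of Corollary C.* The fundamental group of a compact surface has no non-trivial free splitting in which all boundary subgroups are elliptic. Since $M$ is closed, the boundary planes of pieces correspond to flats of valence 2. So $Q_v$ fixes a vertex in every tree with finite edge stabilizers in which the groups $\bar A$, for $A$ of valence 2, are elliptic.

If some piece is live, it follows that either (b) holds or the edges joining live pieces to flats of valence 2 form a trap. So the dimension is 3 if there is a live piece or a crossed subgroup. Otherwise it is at most 2.

In the latter case, every flat of valence 2 lies in $\mathcal F$ by (T4). Suppose the dimension were at most 1. As in the last paragraph of Proposition 7.2, Lemma 7.1 would give a $Q_v$-tree with finite edge stabilizers and virtually cyclic vertex stabilizers, in which these groups $\bar A$ are elliptic. This contradicts the first paragraph. ∎
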